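\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Minimality of biharmonic hypersurfaces]{A short proof of the minimality of biharmonic hypersurfaces in nonpositive space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the recent theorem that biharmonic hypersurfaces in space forms of nonpositive curvature are minimal. The new ingredient is an elementary estimate of Keller--Osserman type for the principal curvature equations. It shows that a nonconstant solution breaks down in finite time, and that the mean curvature is at most a constant divided by the remaining time. Two integrations then give a contradiction. The argument makes no distinction between Euclidean and hyperbolic space, and it also recovers the one-point criterion of Fu, Hong and Yang for constant mean curvature in the sphere.
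\end{abstract}
\maketitle

\section{Introduction}

A smooth map $\phi$ between Riemannian manifolds is \emph{biharmonic} if it is stationary, under compactly supported variations, for the bienergy
\[
 E_2(\phi)=\frac12\int|\tau(\phi)|^2\,dv,
\]
where $\tau(\phi)$ is the tension field; see Jiang~\cite{Jiang}. The tension field of an isometric immersion is a constant multiple of its mean curvature vector, so minimal submanifolds are biharmonic. The converse is the subject of two conjectures, due to B.-Y. Chen~\cite{Chen} and to Caddeo, Montaldo and Oniciuc~\cite{CMO1}.

\medskip
\noindent\textbf{Chen's conjecture:} \textit{The only biharmonic submanifolds of a Euclidean space are the minimal ones.}

\medskip
\noindent\textbf{Generalized Chen's conjecture in hyperbolic space:} \textit{The same is true of a hyperbolic space.}
\medskip

For hypersurfaces, low-dimensional cases were obtained by Hasanis--Vlachos~\cite{HV}, Balmu\c{s}--Montaldo--Oniciuc~\cite{BMO}, Guan--Li--Vrancken~\cite{GLV} and Fu--Hong--Zhan~\cite{FHZ1,FHZ2}, among others. Arbitrary dimension was reached in 2026, by Abraham~\cite{Abraham} in Euclidean space, and by Fu--Hong--Yang~\cite{FHY} and Wang~\cite{Wang} in both geometries. The purpose of this paper is to give a simpler proof of their result.

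Throughout, $M^n$ is a connected hypersurface immersed in a space form $N^{n+1}(c)$ of curvature $c$, with $n\ge2$. Its mean curvature with respect to a local unit normal is denoted by $H$. Completeness is not assumed.

\begin{theorem}[{\cite[Theorem~1.1]{FHY}, \cite{Wang}}]\label{thm:main}
If $c\le0$ and $M^n$ is biharmonic in $N^{n+1}(c)$, then $M^n$ is minimal.
\end{theorem}

The unit sphere does contain nonminimal biharmonic hypersurfaces, such as $\SSS^n(1/\sqrt2)$. There our argument gives the following criterion.

\begin{theorem}[{\cite[Theorem~1.2]{FHY}}]\label{thm:sphere}
A biharmonic hypersurface $M^n$ of $\SSS^{n+1}$ has constant mean curvature as soon as $H^2\ge4(n-1)/[n(n+8)]$ at one of its points.
\end{theorem}

Let us outline the proof and compare it with the earlier ones. Along a gradient line of $H$, the Gauss and Codazzi equations reduce to a polynomial system of ordinary differential equations~\cite{KU,FHZ2}, and the biharmonic equation adds a second-order equation for $\lambda=-nH/2$. As in~\cite{FHY,Wang}, we continue the solution analytically to its maximal forward interval $[0,t_*)$. The difficulty is to exclude every possible behavior at $t_*$.

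In~\cite{FHY} this takes three stages. A finite endpoint is excluded by a continuation lemma, inspired by~\cite{Abraham}, which selects an index along a subsequence and then bounds all the unknowns in turn. An infinite endpoint with $\lambda>\sqrt{-c}$ is reduced to that lemma by means of a monotone quotient. A further argument deals with $\lambda\le\sqrt{-c}$. The sequel~\cite{FHY2} keeps this scheme. The endpoint analysis in~\cite{Wang} uses focal factors and the geometry of osculating circles.

Our observation is that the two inequalities
\[
 T>-b\lambda,\qquad \lambda'>\eps\lambda^2,
\]
where $T$ is the trace of the shape operator of the level sets of $H$, preserve each other when $b$ is large and $\eps$ is small. The second one gives
\begin{equation}\label{eq:intro}
 t_*<\infty,\qquad \lambda(t)\le\frac1{\eps(t_*-t)}.
\end{equation}
The first conclusion removes the infinite endpoint, and with it the monotone quotient, the threshold $\sqrt{-c}$ and the separate hyperbolic case. The second replaces the selection of an index and the successive bounds: it shows directly that the function $q=(\lambda-\lambda_i)\rho_i$ of Section~\ref{sec:nonpositive} is bounded for any index $i$ at which the solution blows up. Two integrations show that $q$ is unbounded, and the proof is complete.

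The bound~\eqref{eq:intro} is a one-dimensional form of the estimate of Keller~\cite{Keller} and Osserman~\cite{Osserman} for $\diver\nabla u\ge u^3$. An estimate of that kind was applied by Akutagawa and Maeta~\cite{AM} to properly immersed biharmonic submanifolds; here the Riccati equation for $T$ takes the place of properness. The barrier $T>-b\lambda$ is a scale-invariant version of the constant barrier used in the third stage of~\cite{FHY}. The analytic continuation, the integrating factors $\rho_i$ with their identities, and the final logarithmic integration are taken from~\cite{FHY}; see also the focal factors of~\cite{Wang}. We reprove everything that we take from these papers.

Section~\ref{sec:prelim} derives the differential system. Section~\ref{sec:estimates} establishes~\eqref{eq:intro} and the properties of the $\rho_i$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:nonpositive}, and Theorem~\ref{thm:sphere} in Section~\ref{sec:sphere}.

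\section{Preliminaries and the differential system}\label{sec:prelim}

Let $A$ be the shape operator of $M^n$ for a local unit normal, so that $nH=\trace A$, and put $S=\trace A^2$. With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the equations of Gauss and Codazzi read
\begin{gather*}
 R(X,Y)Z=c\bigl(\ip YZX-\ip XZY\bigr)+\ip{AY}ZAX-\ip{AX}ZAY,\\
 (\nabla_XA)Y=(\nabla_YA)X.
\end{gather*}
Biharmonicity is equivalent to the classical pair of equations (see~\cite{CMO2,OuChen})
\begin{align}
 \diver\nabla H&=H(S-nc),\label{eq:normal}\\
 A\nabla H&=-\tfrac n2H\,\nabla H.\label{eq:tangent}
\end{align}
Write $U=\{\nabla H\ne0\}$. Let $M_A$ be the open dense set on which the multiplicities of the principal curvatures are locally constant. On $M_A$ the principal curvatures and their eigenspaces are smooth.

Set $m=n-1$. We shall study the system
\begin{equation}\label{eq:system}
 \lambda_i'=(\lambda_i-\lambda)a_i,\qquad
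 a_i'=a_i^2+\lambda\lambda_i+c,\qquad 1\le i\le m,
\end{equation}
together with the scalar equation
\begin{equation}\label{eq:scalar}
 \lambda''=T\lambda'+\lambda(S-nc),
\end{equation}
in which $\lambda$, $T$ and $S$ stand for
\begin{equation}\label{eq:trace}
 \lambda=-\frac13\sum_{i=1}^m\lambda_i,\qquad
 T=\sum_{i=1}^ma_i,\qquad S=\lambda^2+\sum_{i=1}^m\lambda_i^2.
\end{equation}
Thus~\eqref{eq:system} is an autonomous polynomial system in the $2m$ unknowns $\lambda_i,a_i$. We use two standard facts about such systems~\cite[Sections~2.6 and~4.1]{Teschl}: every solution is real analytic, and a solution whose maximal forward interval $[0,t_*)$ is finite is unbounded on that interval. By a \emph{maximal solution} we mean a solution of~\eqref{eq:system} on its maximal forward interval $[0,t_*)$, $0<t_*\le\infty$, which also satisfies~\eqref{eq:scalar} there.

The following reduction is known~\cite{KU,FHZ2,FHY}. We include a proof, in the matrix form that also appears in~\cite[Section~2]{Wang}.

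\begin{proposition}\label{prop:reduction}
Let $M^n$ be biharmonic, and let $p\in U\cap M_A$ with $H(p)\ne0$. Then there is a maximal solution with $\lambda(0)=n|H(p)|/2$ and $\lambda'(0)>0$.
\end{proposition}

\begin{proof}
Work near $p$, with the normal chosen so that $\lambda=-nH/2$ is positive, and put $E=\nabla\lambda/|\nabla\lambda|$. By~\eqref{eq:tangent}, $AE=\lambda E$. Differentiating this and using the Codazzi equation, we get
\begin{equation}\label{eq:codazzi}
 (\nabla_EA)X=(\nabla_XA)E=X(\lambda)E+(\lambda-A)\nabla_XE.
\end{equation}
If $\lambda$ were a multiple eigenvalue, there would be a local unit field $X\perp E$ with $AX=\lambda X$, and pairing~\eqref{eq:codazzi} with $X$ would give $E(\lambda)=0$. So $\lambda$ is simple. Applying~\eqref{eq:codazzi} first to $E$ and then to any $X\perp E$, we find
\[
 \ip{(\lambda-A)\nabla_EE}X=\ip{(\nabla_EA)E}X=\ip{(\nabla_EA)X}E=X(\lambda)=0.
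\]
Since $\lambda-A$ is invertible on $E^\perp$, it follows that $\nabla_EE=0$.

Let $BX=-\nabla_XE$. On $E^\perp$ this is the shape operator of the level sets of $\lambda$, so it is symmetric. From $\nabla_EE=0$ we obtain $R(X,E)E=(\nabla_EB)X-B^2X$. Now represent the restrictions of $A$ and $B$ to $E^\perp$ in a parallel orthonormal frame along the integral curve of $E$ that starts at $p$. By~\eqref{eq:codazzi} and the Gauss equation, these matrices satisfy
\[
 A'=(A-\lambda)B,\qquad B'=B^2+\lambda A+c.
\]
As $A'$ is symmetric, $A$ and $B$ commute, and we may choose the frame so that both are diagonal at $t=0$. With $\lambda(t)$ regarded as a given coefficient, the matrix system has a diagonal solution with these initial values. By uniqueness, $A=\operatorname{diag}(\lambda_i)$ and $B=\operatorname{diag}(a_i)$ for small $t$.

This gives~\eqref{eq:system}, with $\sum\lambda_i=nH-\lambda=-3\lambda$. Since $\nabla\lambda=E(\lambda)E$ and $\diver E=-T$, equation~\eqref{eq:normal} becomes~\eqref{eq:scalar}. Finally, extend the solution of~\eqref{eq:system} to its maximal interval. Both sides of~\eqref{eq:scalar} are analytic and agree near $t=0$, so they agree everywhere.
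\end{proof}

\section{Growth estimates}\label{sec:estimates}

In this section $c$ is any real number. We consider a maximal solution such that, for some constant $\kappa>0$,
\begin{equation}\label{eq:hyp}
 \lambda(0)>0,\qquad\lambda'(0)>0,\qquad
 S-nc\ge\kappa\lambda^2\ \text{ whenever }\lambda\ge\lambda(0).
\end{equation}
For $c\le0$ the last condition always holds with $\kappa=1$. Other values of $\kappa$ are needed only for the sphere.

\begin{lemma}\label{lem:growth}
There is $\eps>0$ such that $\lambda'>\eps\lambda^2$ on $[0,t_*)$. Consequently,
\begin{equation}\label{eq:KO}
 t_*<\infty\qquad\text{and}\qquad
 \lambda(0)\le\lambda(t)\le\frac1{\eps(t_*-t)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $K=3+m|c|/\lambda(0)^2$. Wherever $\lambda\ge\lambda(0)$, equations \eqref{eq:system}--\eqref{eq:trace} give
\begin{equation}\label{eq:two}
 T'=\sum_ia_i^2-3\lambda^2+mc\ge\frac{T^2}m-K\lambda^2,
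 \qquad \lambda''\ge T\lambda'+\kappa\lambda^3.
\end{equation}
Choose first $b>0$ large and then $\eps>0$ small, so that $b^2>mK$, $\eps(b+2\eps)<\kappa$, and
\[
 f=T+b\lambda,\qquad g=\lambda'-\eps\lambda^2
\]
are both positive at $t=0$. Suppose that one of them vanishes, and let $t_1$ be the first time at which this happens. On $[0,t_1]$ we have $T\ge-b\lambda$ and $\lambda'\ge0$, so $\lambda\ge\lambda(0)$ and~\eqref{eq:two} applies. At $t_1$, therefore,
\begin{align*}
 f=0\quad&\Longrightarrow\quad f'\ge(b^2/m-K)\lambda^2>0,\\
 g=0\quad&\Longrightarrow\quad g'\ge\kappa\lambda^3-(b+2\eps)\lambda\lambda'
 =\bigl(\kappa-\eps(b+2\eps)\bigr)\lambda^3>0.
\end{align*}
Neither is possible at a first zero. Hence $g>0$ throughout, so $\lambda$ increases and $(1/\lambda)'<-\eps$. Integration gives $1/\lambda(t)>\eps(s-t)$ for $t<s<t_*$, and we let $s\to t_*$.
\end{proof}

Following~\cite{FHY}, introduce the positive integrating factors
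\[
 \rho_i(t)=\exp\Bigl(-\int_0^ta_i(s)\,ds\Bigr),\qquad 1\le i\le m.
\]

\begin{lemma}\label{lem:factors}
On $[0,t_*)$ the functions $\rho_i$, $\rho_i'=-a_i\rho_i$ and $\lambda_i\rho_i$ are bounded, and
\begin{equation}\label{eq:factors}
 \bigl[(\lambda-\lambda_i)\rho_i\bigr]'=\lambda'\rho_i,\qquad
 \lambda'\rho_1\cdots\rho_m\ge\lambda'(0).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:system}, the function $W_i=(1+a_i^2+\lambda_i^2)\rho_i^2$ satisfies
\[
 W_i'=2(c-1)a_i\rho_i^2\le|c-1|\,W_i.
\]
Since $t_*<\infty$, it is bounded. The identity in~\eqref{eq:factors} is immediate from~\eqref{eq:system}. The inequality holds because, by~\eqref{eq:scalar} and~\eqref{eq:hyp},
\[
 (\lambda'\rho_1\cdots\rho_m)'=\lambda(S-nc)\rho_1\cdots\rho_m>0.\qedhere
\]
\end{proof}

\section{Biharmonic hypersurfaces in \texorpdfstring{$N^{n+1}(c)$}{space forms} for \texorpdfstring{$c\le0$}{nonpositive c}}\label{sec:nonpositive}

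\begin{proposition}\label{prop:ODE}
For any $c\in\R$, no maximal solution satisfies~\eqref{eq:hyp}.
\end{proposition}

\begin{proof}
Suppose that one does. By Lemmas~\ref{lem:growth} and~\ref{lem:factors}, $t_*$ is finite and each $\rho_i$ is Lipschitz, so $\rho_i$ has a limit at $t_*$. If the limit is positive, then $a_i$ and $\lambda_i$ are bounded. If it is zero, then
\begin{equation}\label{eq:singular}
 \rho_i(t)\le C(t_*-t)
\end{equation}
for a constant $C$, and we call the index $i$ \emph{singular}. The solution is unbounded, so some index, say $1$, is singular. By~\eqref{eq:KO} and~\eqref{eq:singular}, $\lambda\rho_1$ is bounded. Hence
\[
 q=(\lambda-\lambda_1)\rho_1\quad\text{is bounded.}
\]
We show that nevertheless $q\to\infty$ as $t\to t_*$. Below, $\delta$ denotes positive constants.

If a second index is singular, then~\eqref{eq:factors}, \eqref{eq:singular} and the boundedness of the $\rho_i$ give
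\[
 q'=\lambda'\rho_1\ge\frac{\lambda'(0)}{\rho_2\cdots\rho_m}\ge\frac\delta{t_*-t},
\]
so $q\to\infty$.

If no other index is singular, then $\lambda-\lambda_1=4\lambda+\sum_{j\ne1}\lambda_j=4\lambda+O(1)$ by~\eqref{eq:trace}. Moreover $\lambda\to\infty$, because $\lambda'\ge\lambda'(0)/(\rho_1\cdots\rho_m)\ge\delta/(t_*-t)$. Near $t_*$ we thus have $0<\lambda-\lambda_1<5\lambda$, whence $q>0$ and
\[
 (\log q)'=\frac{\lambda'}{\lambda-\lambda_1}\ge\frac15(\log\lambda)'.
\]
Again $q\to\infty$, and the contradiction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the open set $\{H\ne0\}$ is nonempty. Since $S-nc\ge nH^2>0$ there, equation~\eqref{eq:normal} shows that $\nabla H$ cannot vanish on all of it. As $M_A$ is dense, there is a point $p\in U\cap M_A$ with $H(p)\ne0$. The maximal solution given by Proposition~\ref{prop:reduction} satisfies~\eqref{eq:hyp} with $\kappa=1$, contrary to Proposition~\ref{prop:ODE}.
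\end{proof}

\section{Biharmonic hypersurfaces in the sphere}\label{sec:sphere}

Let $c=1$ and $\sigma=(n+8)/(n-1)$. The Cauchy--Schwarz inequality and~\eqref{eq:trace} give
\begin{equation}\label{eq:CS}
 S\ge\lambda^2+\frac{9\lambda^2}{n-1}=\sigma\lambda^2,
\end{equation}
an estimate of J.-H. Chen~\cite{ChenJH}. By~\eqref{eq:tangent}, it also holds at every point of $U$, with $\lambda=-nH/2$. In the following proof, the passage from $U$ to $M$ and the use of the maximum principle follow~\cite[Theorem~5.2]{FHY}.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Assume that $U\ne\varnothing$. The function $\lambda^2=n^2H^2/4$ is defined on all of $M$, and we must show that $\sigma\lambda^2<n$ everywhere.

If $\sigma\lambda^2>n$ at a point of $U\cap M_A$, then by~\eqref{eq:CS} the maximal solution of Proposition~\ref{prop:reduction} satisfies~\eqref{eq:hyp} with $\kappa=\sigma-n/\lambda(0)^2>0$. Proposition~\ref{prop:ODE} excludes this. By continuity,
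\begin{equation}\label{eq:min}
 \sigma\lambda^2\le\min\{S,n\}
\end{equation}
on $\overline U$. On a component of $M\setminus\overline U$, the function $\lambda^2$ is constant and equal to its value at a boundary point, which lies in $\overline U$. Also $H=0$ or $S=n$ on that component, by~\eqref{eq:normal}. Hence~\eqref{eq:min} holds on all of $M$.

The function $u=n-\sigma\lambda^2$ is therefore nonnegative, and~\eqref{eq:normal} and~\eqref{eq:min} give
\[
 \diver\nabla u\le2\sigma\lambda^2(n-S)\le2\sigma\lambda^2u.
\]
By the strong maximum principle, either $u>0$ everywhere or $u\equiv0$. The second alternative contradicts $U\ne\varnothing$.
\end{proof}

\end{document}
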